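\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{exam}[lem]{Example}

\begin{document}

\title[Initial terms and minimal vector fields]{Initial terms and minimal vector fields:\\ foliations, specialization and algebraic independence}
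\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimality is the model-theoretic form of Painlev\'e's notion of an irreducible differential equation. We answer three questions of Jaoui about this property for algebraic vector fields.

A foliation by curves carries a vector field with minimal generic type if and only if it has no rational first integral; on a surface, the vector field can be taken strongly minimal. Minimality passes from any one member of a smooth family to the very general member, whereas strong minimality requires a hypothesis at infinity. Finally, the distinct non-constant solutions of a very general polynomial vector field of degree $d\geq 2$ in dimension $n\geq 2$ are algebraically independent. The proofs extend the method of initial terms with which Jaoui showed that non-orthogonality to the constants specializes.
\end{abstract}

\maketitle

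In his Stockholm lectures, Painlev\'e asked which algebraic differential equations define functions that cannot be reached by solving linear equations and equations of lower order. The theory of differentially closed fields gives this question a precise form through the notions of \emph{minimal type} and \emph{strongly minimal set}. The theorem of Hrushovski and Sokolovi\'c \cite{HS} then restricts the algebraic relations that the solutions of such an equation can satisfy.

For a long time few examples of order greater than one were known. Jaoui \cite{J1} made the weaker property of \emph{orthogonality to the constants} accessible. He expressed it as the absence of rational first integrals on all powers of the equation, and showed that this can be checked on a well-chosen invariant locus: a weakly mixing compact set, or a single fibre of a family. Strong minimality of generic equations was later proved by Jaoui \cite{J2,J3} for vector fields, and by DeVilbiss and Freitag \cite{DF} for equations with differentially transcendental coefficients.

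Three questions are left open in \cite[\S1.5]{J3}. They concern the foliations that carry minimal vector fields, the behaviour of strong minimality in families, and the relations between solutions of generic vector fields. This article answers them by adapting the method of \cite{J1}.

\medskip
\textbf{Minimal vector fields.} Let $v$ be a vector field on a smooth irreducible complex variety $X$ of dimension $n$. We call $(X,v)$ \emph{minimal} if its generic type is minimal. This means that
$$\td(L(y)/L)\in\{0,n\}$$
for every solution $y$ that is Zariski-dense in $X$ over $\C$, and every differential field $L\supset\C$. It is \emph{strongly minimal} if this holds for all solutions. Throughout, a \emph{first integral} is a non-constant rational function killed by $v$.

\medskip
\textbf{Vector fields tangent to a foliation.} Minimality depends on the parametrization of the trajectories. For instance, the system $x'=y$, $y'=y/x$ is minimal, while its multiple by $x$ is not \cite[Example 4.14]{FJMN}. Jaoui asks which foliations carry a minimal or a strongly minimal vector field, and in particular whether every foliation without first integral on a projective surface carries a strongly minimal one. This was known for generic foliations \cite{J3} and for particular examples.

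\begin{thmx}\label{A}
Let $\F$ be a foliation by curves on an irreducible complex variety of dimension $n\geq2$.
\begin{itemize}
\item[(i)] Some rational vector field tangent to $\F$ is minimal if and only if $\F$ has no first integral.
\item[(ii)] Some vector field tangent to $\F$ on a dense open set is strongly minimal if and only if the union of the proper $\F$-invariant subvarieties is not Zariski-dense. For $n=2$, this holds if and only if $\F$ has no first integral.
\end{itemize}
More precisely, let $v$ be a vector field without first integral on a smooth irreducible affine variety $X\subset\A^m$ of dimension $n\geq 2$. Then $(X,fv)$ is minimal for every very general polynomial $f$ of degree $D\geq 3n^2$.
\end{thmx}

By \cite{HS}, these vector fields are geometrically trivial. The theorem is an algebraic counterpart of a phenomenon going back to Kolmogorov \cite{Ko}: a change of time can make an ergodic flow weakly mixing. Near the divisor $f=0$, the trajectories of $fv$ are periodic in complex time, with a frequency that varies from leaf to leaf. This variation takes the place of weak mixing in \cite{J1}.

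\medskip
\textbf{Families of vector fields.} By \cite{J1}, if one fibre of a smooth family is orthogonal to the constants, then so is the very general fibre. Casale and Davy \cite{CD} proved a related statement for the Malgrange pseudogroup. Jaoui asks whether the same holds for strong minimality, under reasonable hypotheses.

\begin{thmx}\label{B}
Let $\X\to S$ be a smooth morphism of irreducible complex varieties with irreducible fibres of dimension $n\geq 2$, and let $v$ be a vector field tangent to the fibres.
\begin{itemize}
\item[(i)] If one fibre $(X_s,v_s)$ is minimal, then the very general fibre is minimal. The parameters of the non-minimal fibres form a countable union of closed subvarieties of $S$.
\item[(ii)] Assume that $\X$ is open in a smooth projective family $\overline\X\to S$, and that $v$ extends to a section of $\Theta_{\overline\X/S}\otimes\mathcal L$, where $\mathcal L$ is a line bundle trivialized on $\X$. If $(X_s,v_s)$ is strongly minimal and no positive-dimensional subvariety of $\overline X_s\setminus X_s$ is invariant, then the very general fibre is strongly minimal.
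\item[(iii)] If $n=2$ and one fibre is minimal, then the very general fibre has a strongly minimal dense open subset.
\item[(iv)] For $n=3$, there is such a family over $\A^1$ whose fibre at $0$ is strongly minimal, while no other fibre has a strongly minimal dense open subset.
\end{itemize}
\end{thmx}

\textbf{Vector fields with very general coefficients.} Let $\Xi(n,d)$ be the space of polynomial vector fields of degree at most $d$ on $\A^n$. If $X_0$ is the complement of a smooth hyperplane section in a smooth projective variety of dimension $n$, let $\Xi(X_0,d)$ be the space of vector fields on $X_0$ with a pole of order at most $d$ along that section.

Jaoui \cite{J3} proved that the very general members of these families are strongly minimal and geometrically trivial. All relations between their non-constant solutions therefore come from \emph{correspondences}, that is, irreducible invariant subvarieties of a product of two of them that are dominant and generically finite over both factors. His last question is whether any such correspondence exists besides the diagonal. Results of this kind were known in order one \cite{HI} and for special equations, such as the generic Painlev\'e equations \cite{NP} and Lotka--Volterra systems \cite{DEJ}; see also \cite{FJM}.

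\begin{thmx}\label{C}
Let $n\geq2$. Let $\Xi$ be either $\Xi(n,d)$ with $d\geq2$, or $\Xi(X_0,d)$ with $d$ large enough.
\begin{itemize}
\item[(i)] The diagonal is the only correspondence from a very general $v\in\Xi$ to itself. There is no correspondence between the members of a very general pair $(v,\tilde v)\in\Xi^2$.
\item[(ii)] Let $v\in\Xi$ be very general and let $L\supset \C$ be a differential field. If $y_1,\dots,y_r$ are distinct solutions of $v$, none of them algebraic over $L$, then
$$\td\big(L(y_1,\dots,y_r)/L\big)=rn.$$
\item[(iii)] If $v,\tilde v\in\Xi(n,d)$ are each very general, with no assumption on the pair, then every correspondence between them is the graph of an affine automorphism of $\A^n$.
\end{itemize}
\end{thmx}

In the terminology of \cite{J3}, part (i) says that these families are multidimensional with trivial internal structure. For $\Xi(n,d)$, very general means that the coefficients are algebraically independent over $\Q$.

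\medskip
\textbf{Organization of the article.} The specialization theorem of \cite{J1} is proved by replacing a first integral with its initial term along an invariant divisor, a device related to Ziglin's lemma \cite{Zi}. We apply the same operation to arbitrary differential subfields of $\C(X)^{\alg}$. Section 1 collects the tools. Section 2 takes initial terms along a divisor of zeros and proves Theorem \ref{A}. Section 3 takes them along a fibre and proves Theorem \ref{B}. Section 4 takes them at an isolated zero and proves Theorem \ref{C}.

\section{Minimality and initial terms}

In this section we reduce minimality to two properties of the differential field $\C(X)^{\alg}$, and we fix notation for expanding its elements in series.

\subsection{A criterion of minimality}

Subvarieties are irreducible. When a family is defined over a countable algebraically closed field $k\subset\C$, \emph{very general} means generic over $k$. The properties we consider are invariant under isomorphisms of the base field. They hold for one very general fibre if and only if they hold for all of them, and if and only if they hold for the geometric generic fibre.

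\begin{defn}
An \emph{algebraic factor} of $(X,v)$ is a differential subfield $E$ of $(\C(X)^{\alg},v)$ containing $\C$, with $0<\td(E/\C)<\dim X$. We say that $(X,v)$ has \emph{property} (O) if no power $(X,v)^r$ has a first integral.
\end{defn}

\begin{fact}\label{facts}
\begin{itemize}
\item[(a)] \cite[\S2.1]{J1} The generic type of $(X,v)$ is orthogonal to the constants if and only if \textup{(O)} holds.
\item[(b)] \cite[Theorem 1.3]{JM} Exactly one of the following holds: $(X,v)$ has an algebraic factor; $(X,v)$ has a dominant generically finite rational map to a non-zero invariant vector field on a simple abelian variety of dimension at least $2$; $(X,v)$ is minimal.
\end{itemize}
\end{fact}

\begin{cor}\label{criterion}
If $\dim X\geq2$, then $(X,v)$ is minimal if and only if it has property \textup{(O)} and no algebraic factor.
\end{cor}

\begin{proof}
In the second case of (b), the difference map of the abelian variety gives first integrals on $(X,v)^2$. So the two conditions imply minimality. Conversely, a minimal vector field has no algebraic factor by (b). A minimal type that is non-orthogonal to the constants is interalgebraic with a constant over some parameters, and so has order one. Hence (O) holds by (a).
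\end{proof}

\begin{lem}\label{strong}
$(X,v)$ is strongly minimal if and only if it is minimal and has no proper invariant subvariety of positive dimension.
\end{lem}

\begin{proof}
The Zariski closures over $\C$ of the solutions are exactly the invariant subvarieties \cite[Appendix A]{J1}. If one of them has dimension different from $0$ and $n$, then strong minimality fails for $L=\C$. Otherwise every solution is either Zariski-dense or a point of $X(\C)$.
\end{proof}

\subsection{Expansions along a divisor}

\begin{nota}
For a field $\kappa\supset\C$, let $\PP(\kappa,z)$ be the union of the fields $\kappa'((z^{1/N}))$, with $\kappa'/\kappa$ finite and $N\geq 1$. By the Newton--Puiseux theorem, it is an algebraic closure of $\kappa((z))$. We write $\nu$ for the order in $z$, and $\bar g$ for the constant term of $g$ when $\nu(g)\geq0$. Derivations of $\kappa$ act on $\PP(\kappa,z)$ coefficientwise.
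\end{nota}

Derivations extend uniquely to algebraic extensions. So a differential embedding of $\C(X)$ in an algebraically closed differential field extends to $\C(X)^{\alg}$, and every such extension is differential.

\begin{lem}\label{normal}
Let $H\subset X$ be a prime divisor. Let $f$ be a function that is regular at the generic point of $H$ and vanishes on $H$, and assume that $\mu=v(f)|_H$ is not zero. Let $\widehat\OO$ be the completed local ring of $X$ along $H$.
\begin{itemize}
\item[(a)] The kernel $\kappa$ of $v$ in $\widehat\OO$ maps isomorphically onto $\C(H)$, and $\widehat\OO=\kappa[[t]]$ with $v=\partial_t$.
\item[(b)] Viewing $\mu$ in $\kappa$, we also have $\widehat\OO=\kappa[[z]]$ with $fv=\mu z\partial_z$.
\end{itemize}
\end{lem}

\begin{proof}
Since $v(f)$ is a unit, $f$ generates the maximal ideal $\mathfrak m$, and $v$ induces bijections $\mathfrak m^{j+1}/\mathfrak m^{j+2}\to\mathfrak m^j/\mathfrak m^{j+1}$ for $j\geq 0$. Hence $v:\mathfrak m\to\widehat\OO$ is bijective. This gives (a), with $t\in\mathfrak m$ defined by $v(t)=1$. We have $f=\mu t+O(t^2)$, and $z=t\exp\int_0^t(\mu/f-1/t)\,dt$ satisfies $fv(z)=\mu z$.
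\end{proof}

\section{Changes of time}

In this section, $(X,v)$ has dimension $n\geq2$ and no first integral. Thus the field of constants of $F=\C(X)^{\alg}$ is $\C$. We check the two conditions of Corollary \ref{criterion} for $\delta=fv$ by expanding along a divisor of zeros of $f$.

In \S2.1 and \S2.2, the data $f,H,\mu,\kappa,z$ are as in Lemma \ref{normal}, and $y\in X(\kappa)$ is the generic point of $H$. We fix a differential embedding $(F,\delta)\subset(\PP(\kappa,z),\mu z\partial_z)$.

\subsection{Varying frequency and orthogonality to the constants}

\begin{prop}\label{shear}
If $\mu$ is not constant on $H$, then $(X,\delta)$ has property \textup{(O)}.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=1$ being our standing hypothesis. Let $B=\C(X^{r-1})$, with its derivation $\delta_B$, and assume that its field of constants is $\C$. Eigenfunctions of $\delta_B$ with $\Q$-linearly independent complex eigenvalues are algebraically independent, because their monomials have distinct eigenvalues. So the complex eigenvalues of $\delta_B$ span a finite-dimensional $\Q$-vector space, and they form a countable set.

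Let $R\in\C(X\times X^{r-1})$ be killed by the product vector field. Expand it along $H\times X^{r-1}$ as $R=\sum_j R_jz^j$, with $R_j\in\mathrm{Frac}(\kappa\otimes_\C B)=\C(H\times X^{r-1})$. Then
$$\delta_BR_j=-j\mu R_j .$$
Suppose that $R_j\neq0$ for some $j\neq0$. Restricting $R_j$ to $\{h\}\times X^{r-1}$, for $h$ in a dense open subset of $H(\C)$, gives an eigenfunction of $\delta_B$ with eigenvalue $-j\mu(h)$. Since $\mu$ is not constant, this produces uncountably many eigenvalues, which is impossible.

So $R=R_0$ is a constant of $\mathrm{Frac}(\kappa\otimes_\C B)$, that is, an element of $\kappa$. It is then killed by all $\C$-derivations of $B$, so it belongs to $\C(X)$. Hence $R\in\C$.
\end{proof}

\subsection{The initial term of an algebraic factor}

Define a covector at $y$ by
$$\theta=\Big(d(vf)-\frac{v^2f}{vf}\,df\Big)(y).$$
It is the unique covector that kills $v(y)$ and restricts to $d\mu$ on $T_yH$. Choose \'etale coordinates $x_1,\dots,x_n$ at $y$. We call $\omega=\sum a_jdx_j\in\Omega_{F/\C}$ \emph{regular} if $\nu(a_j)\geq0$ for all $j$. Its \emph{value} is then $\bar\omega=\sum\bar a_jdx_j$. We write $L_v$ for the Lie derivative.

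\begin{prop}\label{factor}
If $(X,\delta)$ has an algebraic factor, then there is an $L_v$-stable $F$-subspace $M\subset\Omega_{F/\C}$, of dimension at most $n-2$, that contains a regular form with value $\theta$.
\end{prop}

\begin{proof}
Let $E$ be an algebraic factor, of transcendence degree $e$, and put
$$M=\{\omega\in F\cdot dE\ :\ \omega(v)=0\}.$$
Since $\delta$ is not zero on $E$, this space has dimension $e-1\leq n-2$. It is stable under $L_\delta$. On forms that kill $v$ we have $L_\delta=fL_v$, so it is stable under $L_v$.

If $g\in E$ and $\nu(g)=0$, then $\nu(\delta g)>0$. So if $\nu$ were trivial on $E$, then $\delta$ would vanish on $E$. We can therefore choose $g\in E^\ast$ with $\rho=\nu(g)\neq0$. The element $h=\delta g/g$ of $E$ satisfies $\nu(h)=0$, $\bar h=\rho\mu$ and $\nu(\delta h)>0$. Consider
$$\omega=dh-\frac{\delta h}{h}\,\frac{dg}{g}\ \in M .$$
Let $\partial_1,\dots,\partial_{n-1}$ be a basis of the $\C$-derivations of $\kappa$. Since $\nu(\partial_ig/g)\geq0$, the series $\omega(\partial_i)$ has non-negative order and constant term $\rho\,\partial_i\mu$. Moreover $\omega(v)=0$.

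The derivations $\partial_1,\dots,\partial_{n-1},v$ reduce modulo $z$ to a basis of $T_yX$. So the matrix of their values on $x_1,\dots,x_n$ lies in $GL_n(\kappa[[z]])$. It follows that $\omega$ is regular and that $\bar\omega=\rho\theta$.
\end{proof}

\begin{exam}
For $n=2$ we get $M=0$, hence $d\mu=0$. So on a surface, $fv$ is minimal as soon as $\mu$ is not constant. For example, if $\lambda\notin\Q$, the system $x_1'=x_1(x_1-x_2)$, $x_2'=\lambda x_2(x_1-x_2)$ is minimal.
\end{exam}

\subsection{Very general changes of time}

Now let $X\subset\A^m$ be affine, and let $(X,v)$ be defined over a countable algebraically closed field $k$. Let $x_1,\dots,x_n$ be a transcendence basis of $k(X)$. We show that an $L_v$-stable subspace depends on fewer than $n^2$ constants, and that this is too few for it to contain $\theta$.

\begin{lem}\label{few}
Let $M\subsetneq\Omega_{F/\C}$ be an $L_v$-stable subspace, and let $\mathbf m$ be its reduced row echelon matrix in the basis $dx_1,\dots,dx_n$. There is an algebraically closed field $k_1$ with $k\subset k_1\subset\C$ and $\td(k_1/k)<n^2$, such that $\mathbf m$ is algebraic over $k_1(X)$.
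\end{lem}

\begin{proof}
The Lie derivative of a row is a combination of the rows. The coefficients of this combination are its entries in the pivot columns, and these lie in $k(X)[\mathbf m]$. Comparing the other columns shows that $F_1=k(X)(\mathbf m)$ is stable under $v$.

Let $k_1\subset\C$ be the field of constants of $F_1$. The differential field $F_1$ is linearly disjoint over $k_1$ from the constants $\C$ of $F$. Hence $\td(F_1/k_1)=\td(\C F_1/\C)=n$. So $\mathbf m$ is algebraic over $k_1(X)$, and $\td(k_1/k)=\td(F_1/k(X))<n^2$. Finally, replace $k_1$ by its algebraic closure.
\end{proof}

Let $P$ be the space of polynomials of degree at most $D$ on $\A^m$, where $D\geq3n^2$. Let $f\in P$ be generic over $k$. The set $X\cap\{f=0\}$ is non-empty and has pure dimension $n-1$. Let $H$ be one of its components, with generic point $y$.

\begin{lem}\label{jets}
Let $k_1$ be an algebraically closed field with $k\subset k_1\subset\C$ and $\td(k_1/k)<n^2$. Then $y$ is generic in $X$ over $k_1$, and the $2$-jet of $f|_X$ at $y$ is generic over $k_1(y)$ among the $2$-jets that vanish at $y$.
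\end{lem}

\begin{proof}
Put $N=n^2$. We have
\begin{equation}\label{lower}
\td(k_1(f)/k_1)>\dim P-N,
\end{equation}
where $k_1(f)$ is generated by the coefficients of $f$.

Elements of $P$ realize arbitrary $2$-jets at any $N$ distinct points $y_1,\dots,y_N$. To see this, use the products $q\prod_{j\neq i}\ell_j^3$, where $\deg q\leq2$ and $\ell_j$ is an affine function with $\ell_j(y_j)=0\neq\ell_j(y_i)$. Since $H$ is infinite, the polynomials vanishing on $H$ form a subspace of codimension at least $N$ in $P$. By \eqref{lower}, $H$ is not defined over $k_1$. The locus of $y$ over $k_1$ thus strictly contains $H$, and it equals $X$.

Suppose that the second assertion fails. Then the jet of $f$ at $y$ lies in a subvariety of codimension at least $2$ of the space of all $2$-jets, defined over $k_1(y)^{\alg}$. Take conjugates $y_1,\dots,y_N$ of $y$ over $k_1(f)$ that are independent over $k_1(f)$. They are distinct, since $n\geq2$. The interpolation property gives
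$$\td\big(k_1(f,y_1,\dots,y_N)/k_1\big)\leq Nn+\dim P-2N .$$
The left-hand side equals $\td(k_1(f)/k_1)+N(n-1)$. This contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We begin with the last assertion. Let $k_1$ be as in Lemma \ref{jets}. Then $v(y)\neq0$, the $x_j$ are \'etale coordinates at $y$, and $\mu=df(v)(y)\neq0$. So \S2.1 and \S2.2 apply.

The covector $\theta$ is a rational function, defined over $k(y)$, of the $2$-jet of $f$ at $y$. Adding a symmetric bilinear form $Q$ to the Hessian of $f$ adds $Q(v,\cdot)-Q(v,v)\,df/\mu$ to $\theta$. Every covector that kills $v(y)$ has this form. By Lemma \ref{jets},
\begin{equation}\label{generic}
\theta\text{ is generic over }k_1(y)\text{ in the annihilator of }v(y),\text{ which has dimension }n-1.
\end{equation}
Taking $k_1=k$ gives $\theta\neq0$. So $\mu$ is not constant, and (O) holds by Proposition \ref{shear}.

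Suppose that $(X,fv)$ has an algebraic factor. Let $M$ be given by Proposition \ref{factor}, and let $\mathbf m$ and $k_1$ be given by Lemma \ref{few}. Since $y$ is generic over $k_1$, the valuation $\nu$ is trivial on $k_1(X)^{\alg}$. So $\mathbf m$ has a constant term $\bar{\mathbf m}$, and this matrix is algebraic over $k_1(y)$. A regular form in $M$ is the combination of the rows of $\mathbf m$ given by its entries in the pivot columns. Its value therefore lies in the row space of $\bar{\mathbf m}$. Thus $\theta$ lies in a space of dimension at most $n-2$ defined over $k_1(y)^{\alg}$, contrary to \eqref{generic}. By Corollary \ref{criterion}, $(X,fv)$ is minimal.

This proves (i), because a first integral of $\F$ is a first integral of every vector field tangent to $\F$.

In (ii), the condition is necessary by Lemma \ref{strong}. Conversely, assume that it holds. Choose a smooth dense affine open set $X$ that meets no proper invariant subvariety and on which $\F$ is generated by a nowhere vanishing vector field $v$. Then $v$ has no first integral. For $f$ as above, $fv$ is minimal and has no proper invariant subvariety in $X\cap\{f\neq0\}$. It is strongly minimal there by Lemma \ref{strong}. Finally, a foliation without first integral on a surface has finitely many invariant curves, by Jouanolou's theorem \cite{Jou}.
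\end{proof}

\section{Specialization and minimality}

We now take initial terms along a fibre of a family. The first subsection extends the specialization of first integrals \cite[\S2.2]{J1} to differential subfields. The other two examine what happens to invariant subvarieties.

\subsection{Specialization of differential subfields}

\begin{prop}\label{spec}
Let $(\X,v)\to S$ be as in Theorem \ref{B}, with $S$ a smooth curve, and let $s\in S(\C)$. Put $K=\C(S)^{\alg}$ and $F=\C(\X)^{\alg}$. Let $E$ be a differential field with $K\subset E\subset F$. Then $(\C(X_s)^{\alg},v_s)$ has a differential subfield $\bar E\supset\C$ with
$$\td(\bar E/\C)=\td(E/K).$$
If $v$ vanishes on $E$, then $v_s$ vanishes on $\bar E$.
\end{prop}

\begin{proof}
Let $\epsilon$ be a local parameter at $s$, and put $\kappa=\C(X_s)$. The completed local ring of $\X$ along $X_s$ is isomorphic to $\kappa[[\epsilon]]$. The derivation $v$ preserves this ring and kills $\epsilon$. Embed $F$ in $\PP(\kappa,\epsilon)$.

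If $\alpha$ is algebraic over $\kappa$ with minimal polynomial $\sum a_iT^i$, then
$$v(\alpha)=-\sum v(a_i)\alpha^i\Big/\sum ia_i\alpha^{i-1}\ \in\kappa(\alpha)[[\epsilon]].$$
Also $v(\epsilon^{1/N})=0$. So $v$ preserves the valuation ring of $\PP(\kappa,\epsilon)$ and its maximal ideal, and it induces $v_s$ on the residue field $\kappa^{\alg}$.

Let $\bar E$ be the residue field of $E$. It is a differential subfield of $\kappa^{\alg}$, and it consists of constants if $E$ does. The residue field of $K$ is $\C$. In an extension of valued fields, elements with algebraically independent residues are algebraically independent. Hence
$$\td(\bar E/\C)\leq\td(E/K),\qquad \td(\kappa^{\alg}/\bar E)\leq\td(F/E).$$
The left-hand sides add up to $n$, and so do the right-hand sides. Both inequalities are therefore equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Let $k$ be a countable algebraically closed field of definition. Join $s$ to a very general point of $S$ by an irreducible curve. All but countably many points of this curve are very general in $S$. Pulling back to its normalization, we may assume that $S$ is a smooth curve.

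Suppose that the geometric generic fibre is not minimal. By Corollary \ref{criterion}, it has an algebraic factor, or its $r$-th power has a first integral $R$ for some $r$. In the first case, Proposition \ref{spec} gives an algebraic factor of $(X_s,v_s)$. In the second case, apply the proposition to $E=K(R)$ in the $r$-th fibre power of $\X$. We get a constant of $\C(X_s^r)^{\alg}$ outside $\C$, and one of the coefficients of its minimal polynomial over $\C(X_s^r)$ is a first integral. In both cases $(X_s,v_s)$ is not minimal.

Now apply this result to the restriction of the family to each $k$-subvariety of $S$. It shows that the non-minimal locus is the union of those $k$-subvarieties whose very general fibre is not minimal.
\end{proof}

\subsection{Strong minimality in families}

\begin{proof}[Proof of Theorem \ref{B}(ii) and (iii)]
For (ii), we may again assume that $S$ is a smooth curve. By (i) and Lemma \ref{strong}, it suffices to exclude an invariant subvariety $Y$ of the geometric generic fibre with $0<\dim Y<n$. After a finite base change, $Y$ is defined over $\C(S)$. Its closure in $\overline\X$ is invariant, and it is proper and flat over $S$. The fibre of this closure at $s$ is a non-empty invariant subscheme of pure dimension $\dim Y$. Its reduced components are invariant \cite[Appendix A]{J1}. Such a component cannot meet $X_s$, by Lemma \ref{strong}. By hypothesis, it cannot lie in $\overline X_s\setminus X_s$ either.

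For (iii), the very general fibre is minimal by (i), so it has no first integral. By \cite{Jou} it has finitely many invariant curves. Their complement is strongly minimal by Lemma \ref{strong}.
\end{proof}

The passage to an open subset in (iii) is needed. If $v$ is strongly minimal on $\A^2$, then $(1-sx_1)v$ has a line of zeros for every $s\neq0$.

\subsection{A degeneration of Picard's equation}

Picard's case of the sixth Painlev\'e equation has a Zariski-dense set of algebraic solutions. The same phenomenon, for Manin kernels, is used in \cite{BLLM}. We let this equation degenerate to its linearization along a solution.

\begin{proof}[Proof of Theorem \ref{B}(iv)]
For $s\in\C$, consider the following equation in $u(t)$:
\begin{equation}\label{picard}
t(1-t)\Big[u''+s\Big(\frac{u}{1-su^2}+\frac{tu}{1-stu^2}\Big)u'^2+\frac{su^2u'}{1-stu^2}\Big]+(1-2t)u'-\frac{u(1-su^2)}{4(1-stu^2)}=0 .
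\end{equation}
It defines a vector field $w_s$, with $w_s(t)=1$, on the open subset
$$U_s=\{t(1-t)u(1-su^2)(1-stu^2)\neq0\}$$
of the affine space with coordinates $(t,u,u')$. Note that $U_s\subset U_0$.

For $s=0$, the equation is $\Lambda u=0$, where $\Lambda=t(1-t)\partial_t^2+(1-2t)\partial_t-\frac14$ is Legendre's operator. Its Galois group over $\C(t)$ is $SL_2$. So $t,u,u'$ are algebraically independent for every non-zero solution $u$, and $(U_0,w_0)$ has no proper invariant subvariety. By Theorem \ref{A} and Lemma \ref{strong}, there is a regular function $f$ on $U_0$ such that $fw_0$ is strongly minimal on $U_0\cap\{f\neq0\}$. We take the family
$$(X_s,v_s)=(U_s\cap\{f\neq0\},\,fw_s).$$

It remains to show that the invariant curves of $w_s$ are Zariski-dense when $s\neq0$. Rescaling $u$, we may assume that $s=1$. The elliptic integral $I(u,t)=\int_0^u\big((1-x^2)(1-tx^2)\big)^{-1/2}dx$ satisfies
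$$\Lambda I=-\tfrac14\,u(1-u^2)^{1/2}(1-tu^2)^{-3/2},$$
as one checks by differentiating in $u$. By the chain rule, \eqref{picard} says that $\Lambda$ kills the function $t\mapsto I(u(t),t)$. The general solution is thus $u=\mathrm{sn}(a\omega_1+b\omega_2\,|\,t)$, where $\omega_1(t),\omega_2(t)$ are the periods of $\mathrm{sn}$ and $a,b\in\C$.

For $a,b\in\Q$, this is a division value, hence an algebraic function of $t$. A polynomial in $(t,u,u')$ that vanishes on all the corresponding curves gives a meromorphic function of $(t,a,b)$ that vanishes for rational $a,b$. That function is zero, so the polynomial is zero. By Lemma \ref{strong}, no dense open subset of $X_s$ is strongly minimal.
\end{proof}

\section{Correspondences between very general vector fields}

Non-resonant zeros were used in \cite{J3} to prove minimality. Here we expand a correspondence at such a zero and find that it is diagonal in linearizing coordinates. We then move the vector field to resonant values of the parameters, as in Poincar\'e's non-integrability arguments, and conclude that the diagonal map is the identity.

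Throughout this section, $\Xi$ is one of the families of Theorem \ref{C}, $X$ is the underlying affine variety, and $k$ is a countable algebraically closed field of definition.

\subsection{Zeros of a very general vector field}

We use the following result.

\begin{fact}[{\cite[Theorems A and B]{J3}}]\label{density}
A very general $v\in\Xi$ is strongly minimal. If $y_1,\dots,y_r$ are solutions of very general members of $\Xi$ and $L\supset\C$ is a differential field, then $\td(L(y_1,\dots,y_r)/L)=rn$, unless $\td(L(y_i,y_j)/L)\in\{0,n\}$ for some $i\neq j$.
\end{fact}

\begin{lem}\label{family}
The family $\Xi$ has the following properties.
\begin{itemize}
\item[(a)] Let $p\neq\tilde p$ be points of $X$. Then $\Xi$ maps onto the $1$-jets of vector fields at $p$, and onto $T_pX\oplus T_{\tilde p}X$. It contains an element $w$ with zero $1$-jet at $p$, with $w(\tilde p)=0$ and with $\tr Dw(\tilde p)\neq0$.
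\item[(b)] There are a point $o$, \'etale coordinates $x_1,\dots,x_n$ centred at $o$, and a function $J$ with $J(o)=1$, such that $JQ(x)\partial_{x_i}\in\Xi$ for all $i$ and all polynomials $Q$ of degree at most $2$.
\item[(c)] Let $(\HH,\nu,\delta)$ be a valued differential field extension of $\C$, with residue field $\C$, such that $\nu(\delta g)\geq\nu(g)$ for all $g$. Then the solutions in $X(\HH)$ of a very general $v\in\Xi$ have coordinates of non-negative valuation.
\end{itemize}
\end{lem}

\begin{proof}
Consider first $\Xi(n,d)$. The surjectivity statements and (b) are clear. For the last part of (a), we may assume that $p=0$ and $\tilde p=(1,0,\dots,0)$, and we take $w=x_1x_2\partial_{x_2}$. For (c), the homogeneous part of degree $d$ of $v$ has no non-zero root. So if $\gamma=\min_i\nu(x_i)$ is negative for a solution $x$, then $\min_i\nu(\delta x_i)=d\gamma<\gamma$. This is impossible.

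The spaces $\Xi(X_0,d)$ increase with $d$ and exhaust the regular vector fields on $X_0$. This gives (b) for large $d$. For large $d$, they also contain the products of a finite set of generators of the module of vector fields by the polynomials of degree at most $3$ in an affine embedding. These products realize arbitrary $1$-jets at any two points, which gives (a).

For (c), let $\overline X$ be the projective variety and $H_\infty$ the hyperplane section. For large $d$, the rank $n$ bundle $\Theta_{\overline X}(dH_\infty)$ is globally generated, so its general section has no zero on $H_\infty$. Near a point of $H_\infty$ with local equation $h$, there is then a regular function $g$ such that $h^dv(g)$ is a unit. A solution $x$ centred at that point would satisfy $\nu(\delta g(x))=-d\,\nu(h(x))<0\leq\nu(g(x))$. This is again impossible.
\end{proof}

\begin{lem}\label{zeros}
A very general $v\in\Xi$ has a zero. At every zero $p$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $Dv(p)$ are algebraically independent over $k$. If $\tilde p\neq p$ is another zero, then $\tr Dv(\tilde p)$ is transcendental over $k(\lambda_1,\dots,\lambda_n)$.
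\end{lem}

\begin{proof}
By Lemma \ref{family}(a), the pairs $(v,p)$ with $v(p)=0$ form a vector bundle over $X$. Its total space is irreducible of dimension $\dim\Xi$. It dominates $\Xi$, because a non-degenerate zero persists under perturbation. If $v$ is very general, each such pair is therefore a generic point of this bundle. Since $Dv(p)$ is arbitrary on the bundle, the eigenvalues are algebraically independent.

In the same way, $(v,p,\tilde p)$ is a generic point of a vector bundle over the complement of the diagonal in $X^2$. So $v$ is generic over $k(p,\tilde p)$ among the elements of $\Xi$ that vanish at both points. By (a), the linear form $\tr Dv(\tilde p)$ on that space is not a combination of the entries of $Dv(p)$.
\end{proof}

\subsection{The expansion of a correspondence at a zero}

Let $v,\tilde v\in\Xi$ each be very general. Put $F=(\C(X)^{\alg},v)$, and let $x\in X(F)$ be the generic point. Every correspondence from $v$ to $\tilde v$ is the locus of a pair $(x,\tilde x)$, where $\tilde x\in X(F)$ is a solution of $\tilde v$ such that $F$ is algebraic over $\C(\tilde x)$.

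Fix a zero $p$ of $v$, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$. By Poincar\'e's formal linearization theorem \cite[\S4]{IY}, we have $\widehat\OO_{X,p}=\C[[z_1,\dots,z_n]]$ with $v(z_i)=\lambda_iz_i$.

\begin{prop}\label{diagonal}
Suppose that $\tilde x$ defines a correspondence from $v$ to $\tilde v$.
\begin{itemize}
\item[(a)] The field $\tilde v$ has a zero $\tilde p$ whose eigenvalues all lie in $\Q\lambda_1+\dots+\Q\lambda_n$.
\item[(b)] If $\tilde v=v$, then the correspondence is the Zariski closure of the graph of a formal automorphism $\phi:(z_1,\dots,z_n)\mapsto(c_1z_1,\dots,c_nz_n)$, with $c_i\in\C^\ast$. The components of $\phi$ in algebraic coordinates are algebraic over $\C(X)$.
\end{itemize}
\end{prop}

\begin{proof}
Order $\Q^n$ by an embedding in $\mathbb R$ that sends the standard basis to positive numbers. Let $\HH$ be the field of Hahn series $\sum a_qz^q$, with complex coefficients and well-ordered support in $\Q^n$. It is complete and algebraically closed. It carries the derivation $\delta(\sum a_qz^q)=\sum\langle\lambda,q\rangle a_qz^q$, which satisfies $\nu(\delta g)\geq\nu(g)$. The inclusion $\C[[z_1,\dots,z_n]]\subset\HH$ gives a differential embedding of $\C(X)$ in $\HH$, and we extend it to $F$.

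By Lemma \ref{family}(c), $\tilde x$ has a constant term $\tilde p\in X(\C)$. The constant term of $\delta\tilde x$ is zero, so $\tilde v(\tilde p)=0$. Evaluation at $\tilde x$ extends by continuity to a differential homomorphism $(\widehat\OO_{X,\tilde p},\tilde v)\to\HH$.

Let $\tilde z_j$ be linearizing coordinates at $\tilde p$, with eigenvalues $\tilde\lambda_j$. Then $\delta(\tilde z_j(\tilde x))=\tilde\lambda_j\tilde z_j(\tilde x)$. The map $q\mapsto\langle\lambda,q\rangle$ is injective on $\Q^n$. So either $\tilde z_j(\tilde x)=0$, or
$$\tilde z_j(\tilde x)=c_jz^{q_j}\quad\text{with } c_j\in\C^\ast \text{ and }\langle\lambda,q_j\rangle=\tilde\lambda_j .$$
The value group of $\C(\tilde x)$ is contained in the group generated by the $q_j$ that occur. This value group has rational rank $n$, since $F$ is algebraic over $\C(\tilde x)$ and $\nu(\C(X)^\ast)=\Z^n$. Hence no $\tilde z_j(\tilde x)$ is zero. This proves (a).

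If $\tilde v=v$, then (a) and Lemma \ref{zeros} give $\tilde p=p$. We may take $\tilde z_j=z_j$. Then $q_j$ is the $j$-th basis vector, so $\tilde x=\phi(x)$.
\end{proof}

\subsection{Resonances}

Let $I$ be the variety of triples $(v,p,\lambda)$, where $v\in\Xi$, $v(p)=0$, and $\lambda$ lists the eigenvalues of $Dv(p)$, which are required to be distinct and non-zero. Write $L_1,\dots,L_n$ for the eigenlines. For an integer $m\geq2$, let $I_m\subset I$ be defined by $\lambda_2=m\lambda_1$.

Both $I$ and $I_m$ are irreducible. Indeed, add an eigenbasis to the data. By Lemma \ref{family}(a), we obtain an affine bundle over the product of the frame bundle of $X$ with an irreducible variety of tuples $\lambda$.

\begin{lem}\label{resonance}
For $(v,p,\lambda)$ in a dense open subset of $I_m$, the following holds. If a formal automorphism $\phi$ of $(X,p)$ preserves $v$ and acts on each $L_i$ by $c_i$, then $c_2=c_1^m$.
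\end{lem}

\begin{proof}
Restrict to the open subset of $I_m$ where $j\lambda_1$ is not an eigenvalue for $2\leq j<m$. Given a non-zero $e\in L_1$, consider the formal curves $\gamma(\tau)=p+\tau e+\cdots$ and their defect
$$v(\gamma(\tau))-\lambda_1\tau\gamma'(\tau).$$
Adding $b\tau^j$ to $\gamma$ adds $(Dv(p)-j\lambda_1)b\,\tau^j+O(\tau^{j+1})$ to the defect. So there is a curve with defect $O(\tau^m)$, and it is unique modulo $\tau^m$. The $L_2$-component $\beta(e)$ of the coefficient of $\tau^m$ in its defect is well defined, and it depends algebraically on $(v,p,\lambda,e)$. Rescaling $\tau$ gives $\beta(ce)=c^m\beta(e)$. Applying $\phi$ to $\gamma$ gives $c_2\beta(e)=\beta(c_1e)=c_1^m\beta(e)$.

It is therefore enough to find one point where $\beta\neq0$. With the notation of Lemma \ref{family}(b), take $p=o$ and
$$v=J\cdot\Big(x_1\partial_{x_1}+(mx_2+x_1x_2+x_1^2)\partial_{x_2}-\sum_{i\geq3}i\,x_i\partial_{x_i}\Big).$$
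If $\beta=0$, we can choose $\gamma$ with defect $O(\tau^{m+1})$. Along $\gamma$, write $x_2=b(x_1)=\sum_{j\geq2}b_jx_1^j$. Then $v(x_2-b(x_1))$ is $O(\tau^{m+1})$ along $\gamma$, that is,
$$x_1b'-mb=x_1b+x_1^2+O(x_1^{m+1}).$$
This says that $(2-m)b_2=1$, and that $(j-m)b_j=b_{j-1}$ for $3\leq j\leq m$. For $m=2$ the first equation is impossible. For $m>2$ we find successively that $b_2,\dots,b_{m-1}$ are non-zero, while the last equation gives $b_{m-1}=0$. So $\beta\neq0$.
\end{proof}

\begin{lem}\label{power}
Let $c_1(\rho)$ and $c_2(\rho)$ be branches of non-zero algebraic functions, defined for large real $\rho$. If $c_2(m)=c_1(m)^m$ for all large integers $m$, then $c_1=c_2=1$.
\end{lem}

\begin{proof}
Choose continuous logarithms $l_i$ of $c_i$. The derivatives $l_i'$ are algebraic, with $l_i'=O(\rho^{-1})$ and $l_i''=O(\rho^{-2})$. The function $G=l_2-\rho l_1$ takes values in $2\pi i\Z$ at large integers. Its second derivative $G''=l_2''-2l_1'-\rho l_1''$ is algebraic and tends to $0$. So the second differences
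$$G(m+1)-2G(m)+G(m-1)=\int_{-1}^1(1-|u|)\,G''(m+u)\,du$$
vanish for large $m$. If $G''$ were not zero, it would be asymptotic to $a\rho^{-r}$ with $a\neq0$, and these integrals would be asymptotic to $am^{-r}$. Hence $G'=l_2'-\rho l_1'-l_1$ is constant.

Now $l_1$ and $e^{l_1}$ are both algebraic, so $l_1$ is constant. Then $l_2'$ is constant, and hence zero. So $c_1$ and $c_2$ are constants, and $c_1^m=c_2=c_1^{m+1}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $(v,\tilde v)$ be a very general pair. Apply Lemma \ref{zeros} to $\tilde v$ over the field $k(v)^{\alg}$. It shows that the eigenvalues of $\tilde v$ are transcendental over $k(\lambda)$. By Proposition \ref{diagonal}(a), there is no correspondence.

Now consider a correspondence from $v$ to itself, and let $\phi$ and $c_i$ be given by Proposition \ref{diagonal}(b). We must show that every $c_i$ is $1$. Write $\phi$ in \'etale coordinates $x_i-x_i(p)$, with $x_i\in k(X)$. Its components are algebraic power series. Such a series is the expansion of a regular function on a pointed \'etale neighbourhood \cite{AM}, so its coefficients lie in a finitely generated ring.

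Hence there is a finitely generated $k$-algebra $R\subset\C$ over which all of the following are defined: the triple $(v,p,\lambda)$, an eigenbasis, the \'etale chart, the numbers $c_i^{\pm1}$, and all the coefficients of $\phi$. Put $T=\mathrm{Spec}\,R$. The morphism $T\to I$ is dominant, because $v$ is very general and $\dim I=\dim\Xi$. After localizing $R$, we may assume that it is flat.

At each point of $T(\C)$, the map $\phi$ specializes to a formal automorphism that preserves the specialized vector field. By flatness, the preimage in $T$ of a dense open subset of $I_m$ is dense in the preimage of $I_m$. So Lemma \ref{resonance} shows that, for every $m\geq2$,
$$c_2=c_1^m\quad\text{at all points of }T(\C)\text{ where }\rho:=\lambda_2/\lambda_1\text{ equals }m.$$
By Lemma \ref{power}, $c_1=1$ on every irreducible curve in $T_\C$ along which $\rho$ is not constant. Since $\rho$ is not constant on $T$, these curves cover a dense subset. So $c_1=1$ in $R$. The ordering of the eigenvalues was arbitrary, so every $c_i$ is $1$ and the correspondence is the diagonal.
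\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
By strong minimality, each $y_i$ has transcendence degree $n$ over $L$. If the conclusion fails, Fact \ref{density} shows that two of the solutions, say $y_1$ and $y_2$, are interalgebraic over $L$.

Take a Morley sequence of pairs in the type of $(y_1,y_2)$ over $L^{\alg}$. The canonical base of this type is definable from finitely many of the pairs. So the solutions that occur in the sequence are not independent over $\C$. By Fact \ref{density}, two of them are interalgebraic over $\C$. They belong to the same pair, since solutions from different pairs are independent over $L$. Hence the locus of $(y_1,y_2)$ over $\C$ is a correspondence. By (i), $y_1=y_2$, which is a contradiction.
\end{proof}

\subsection{Polynomial vector fields}

For the last statement we expand along divisors transverse to $v$. The argument relies on the Kovalevskaya exponents \cite{Yo} of $\tilde v$. Put $\alpha=1/(d-1)$, and let $\tilde v_d$ be the homogeneous part of degree $d$ of a very general $\tilde v\in\Xi(n,d)$.

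\begin{lem}\label{kov}
Let $c\neq0$ be a vector, over any field extension of $\C$, with $\tilde v_d(c)=-\alpha c$. Then $D\tilde v_d(c)$ has no rational eigenvalue $\geq-\alpha$.
\end{lem}

\begin{proof}
Consider the pairs $(w,c)$ with $w$ homogeneous of degree $d$, $c\neq0$ and $w(c)=-\alpha c$. They form an affine bundle over $\A^n\setminus\{0\}$, whose total space has the same dimension as the space of all $w$. So $(\tilde v_d,c)$ is a generic point of this variety over $\Q^{\alg}$. A rational eigenvalue would therefore occur at every point. But for $w=-\alpha x_1^{d-1}(x_1\partial_{x_1}+d\sum_{i\geq2}x_i\partial_{x_i})$ and $c=(1,0,\dots,0)$, the only eigenvalue is $-d\alpha<-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(iii)]
Let $(x,\tilde x)$ be as in \S4.2, and let $H\subset\A^n$ be any prime divisor. By Fact \ref{density} and Lemma \ref{strong}, $H$ is not invariant under $v$. So Lemma \ref{normal}(a) embeds $(\C(x),v)$ in $(\kappa((t)),\partial_t)$. Extend this in any way to an embedding $F\subset\PP(\kappa,t)$. We claim that $\tilde x$ is a power series in $t$.

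Suppose first that $\tilde x=ct^{-a}+\cdots$, with $a>0$ and $c\neq0$. Since $\tilde v_d(c)\neq0$, comparing initial terms in $\partial_t\tilde x=\tilde v(\tilde x)$ gives $a=\alpha$ and $\tilde v_d(c)=-\alpha c$. For any $\C$-derivation $\partial$ of $\kappa$, the series $\xi=\partial\tilde x$ has order at least $-\alpha$, and it satisfies
$$t\,\partial_t\xi=t\,D\tilde v(\tilde x)\,\xi=\big(D\tilde v_d(c)+\text{terms of positive order}\big)\,\xi .$$
If $\xi\neq0$, its order is an eigenvalue of $D\tilde v_d(c)$. Lemma \ref{kov} excludes this. So every such $\partial$ kills $\tilde x$. It also kills $x$, which is algebraic over $\C(\tilde x)$. This is impossible, because the constant term of $x$ is the generic point of $H$ and $\dim H\geq1$.

Thus $\tilde x$ has no pole. Compare it with the power series solution of $\tilde v$ that has the same constant term. If their difference had finite order $r>0$, its derivative would have order $r-1$, whereas the equation forces order at least $r$. This proves the claim.

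The claim holds for every $H$ and every embedding. So $\tilde x$ is integral over $\C[x]$, and the extension $\C(x,\tilde x)/\C(x)$ is unramified over all prime divisors of $\A^n$. By purity of the branch locus and the simple connectedness of $\A^n$, we have $\tilde x=\phi(x)$ for a dominant polynomial map $\phi$.

Let $e$ be the degree of $\phi$. In the identity $D\phi\cdot v=\tilde v\circ\phi$, the left-hand side has degree at most $e+d-1$. The right-hand side has degree exactly $ed$, since $\tilde v_d$ has no non-zero root. Hence $(e-1)(d-1)\leq0$, and $\phi$ is an affine automorphism.
\end{proof}

\end{document}
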